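\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Random subset sums over an arbitrary family of subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a_1,\dots,a_k$ be independent uniform elements of a group $G$ of order $N$. Erd\H{o}s and R\'enyi showed, for abelian $G$, that the $2^k$ subset sums are likely to cover $G$ once $2^k\ge CN\log N$. We prove that this threshold is universal. For every finite group and \emph{every} family $\cF$ of $m$ subsets of $\{1,\dots,k\}$, the sums indexed by $\cF$ represent each element $(1\pm\eps)m/N$ times with probability at least $1-5N\log N/(\eps^2m)$. If $G$ is abelian of odd order, then for every $\cF$ the covering threshold satisfies
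$$
\tfrac1{20}N\log N\le m\le(1+o(1))N\log N .
$$
The upper bound is the coupon collector's, and we show that it is the exact threshold for a wide class of families. For the power set, our results give the optimal second-order term in the 1976 equidistribution theorem of Erd\H{o}s and Hall.
\end{abstract}

\maketitle

\section{Introduction}

In 1965, Erd\H{o}s and R\'enyi~\cite{ErRe65} asked two questions about the subset sums of a random $k$-element subset of an abelian group of order $N$: when do they cover the group, and when are they evenly distributed over it? Let $f(N)$ be the least $k$ for which, in every such group, they cover with probability at least $1/2$. For fixed $0<\eps<1$, define $g_\eps(N)$ in the same way, now asking that every element have $(1\pm\eps)2^k/N$ representations. Erd\H{o}s and R\'enyi proved that
\[
f(N)\le\log_2N+\log_2\log N+O(1)\qquad\text{and}\qquad g_\eps(N)\le2\log_2N+O_\eps(1).
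\]
Babai and Erd\H{o}s~\cite{BaEr82} extended the covering bound to non-abelian groups. Erd\H{o}s and Hall~\cite{ErHa76} improved the second bound to
\begin{equation}\label{eq:EH}
g_\eps(N)\le\log_2N+O_\eps\Bigl(\frac{\log N\,\log\log\log N}{\log\log N}\Bigr).
\end{equation}
Recently Ma and Tang~\cite{MaTa26} settled a conjecture of Erd\H{o}s by proving that $f(p)\ge\log_2p+(\frac12+o(1))\log_2\log p$ for primes $p$. The two questions appear as Problems \#543 and \#1179 in~\cite{Bloom}.

The bound on $f(N)$ says that $O(N\log N)$ subset sums suffice, just as if they were independent random points. This suggests that only the \emph{number} of sums should matter.

Let $G$ be a group of order $N\ge2$, written additively, and let $a_1,a_2,\dots$ be independent uniform elements of $G$. Put $\sigma(S):=\sum_{i\in S}a_i$, where the terms are added in increasing order of $i$ if $G$ is not abelian. For a family $\cF$ of subsets of $[k]:=\{1,\dots,k\}$, set
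\[
R_\cF(x):=\#\{S\in\cF:\ \sigma(S)=x\},\qquad \lambda=\lambda(\cF):=|\cF|/N .
\]
We say that $\cF$ \emph{covers} $G$ if $R_\cF(x)\ge1$ for all $x\in G$. The power set gives the setting of Erd\H{o}s and R\'enyi, and the family of singletons gives the coupon collector's problem. Other choices give sumsets of random sets, sums with a restricted number of terms, and subset-sum hashing of an arbitrary set of keys.

\begin{problem}\label{prob:main}
Does every family $\cF$ start to cover $G$, and to be evenly distributed over $G$, when $\lambda$ has order $\log N$?
\end{problem}

The sums are pairwise independent, but in general not even $4$-wise independent, and Chebyshev's inequality with a union bound requires $\lambda\gg N$. In this paper we prove the upper bound in Problem~\ref{prob:main} for all finite groups, and the lower bound for all abelian groups of odd order.

\begin{theorem}\label{thm:all}
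For every finite group $G$, every nonempty family $\cF$ and every $0<\eps\le1$,
\[
\PP\Bigl(\max_{x\in G}|R_\cF(x)-\lambda|\ge\eps\lambda\Bigr)\le\frac{5\log N}{\eps^2\lambda}.
\]
In particular, $\cF$ covers $G$ with probability at least $1-5(\log N)/\lambda$. Moreover,
\begin{equation}\label{eq:maxload}
\E\max_{x\in G}R_\cF(x)\le\inf_{s>0}\frac{\log N+\lambda(e^s-1)}{s}.
\end{equation}
\end{theorem}

The right side of \eqref{eq:maxload} is the usual Chernoff bound for independent points. For $\lambda=1$ it is $(1+o(1))\log N/\log\log N$.

Our second theorem gives the optimal constants and the converse. Some hypothesis on $G$ is needed for a converse, because the power set covers $\F_2^n$ with good probability for bounded $\lambda$. Write $\varphi(\eps):=(1+\eps)\log(1+\eps)-\eps$. Let $\En(\cF)$ be the \emph{additive energy} of $\cF$, the number of quadruples in $\cF^4$ with $\ind_{S_1}+\ind_{S_2}=\ind_{S_3}+\ind_{S_4}$ in $\Z^k$. We write \emph{whp} for ``with probability tending to $1$ as $N\to\infty$''; here $G$, $k$ and $\cF$ may depend on $N$ arbitrarily.

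\begin{theorem}\label{thm:odd}
Fix $\delta,\eps\in(0,1)$. Let $G$ be abelian of odd order $N$, and let $\cF$ be any family of subsets of $[k]$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $\lambda\ge(1+\delta)\log N$, then whp $\cF$ covers $G$. If $\lambda\ge(1+\delta)(\log N)/\varphi(\eps)$, then whp $|R_\cF(x)-\lambda|<\eps\lambda$ for all $x\in G$.
\item If $\lambda\le\frac1{20}\log N$, then whp $\cF$ misses $(1+o(1))Ne^{-\lambda}$ elements of $G$.
\item Suppose that $k\le N^{o(1)}$, that $\En(\cF)\le N^{2+o(1)}$, and that each $i\in[k]$ lies in $o(N\log N)$ members of $\cF$. Then the conclusion of \textup{(ii)} holds for all $\lambda\le(1-\delta)\log N$.
\end{enumerate}
\end{theorem}

Both constants in (i) are the thresholds for independent points (see, e.g.,~\cite{RaSt98}), so neither can be lowered. Thus no family is asymptotically slower than the coupon collector, and none is more than twenty times faster. Parts (i) and (iii) together give exact thresholds, such as the following.

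\begin{corollary}\label{cor:slices}
Fix $\delta\in(0,1)$, let $G$ be abelian of odd order $N$, and suppose that $h\to\infty$ and $h/k\to0$. Whp the $h$-element subsets of $[k]$ cover $G$ if $\binom kh\ge(1+\delta)N\log N$, and whp they do not if $\binom kh\le(1-\delta)N\log N$.
\end{corollary}

For the power set, the sharp upper bounds need no parity assumption.

\begin{theorem}\label{thm:power}
For $\cF=2^{[k]}$, Theorem~\textup{\ref{thm:odd}(i)} holds in every finite abelian group. Consequently,
\[
f(N)\le\bigl\lceil\log_2(N\log N)+o(1)\bigr\rceil,\qquad
g_\eps(N)\le\Bigl\lceil\log_2\frac{N\log N}{\varphi(\eps)}+o(1)\Bigr\rceil .
\]
For large odd $N$ we also have $g_\eps(N)\ge f(N)>\log_2(\frac1{20}N\log N)$.
\end{theorem}

So the error term in \eqref{eq:EH} can be replaced by $\log_2\log N+O_\eps(1)$, and this is best possible. As a by-product, the second-order constant $c_*$ of~\cite{MaTa26} equals $1/\log2$. We do not determine the exact threshold for the power set, which violates the hypotheses of (iii); see Section~\ref{sec:concluding}.

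\subsection{Proof overview and comparison with earlier work}

Arbitrary families have mainly been studied for vector spaces, under the name of linear hashing. For $G=\F_2^n$, Alon, Dietzfelbinger, Miltersen, Petrank and Tardos~\cite{ADMPT99} proved that any $CN\log N$ sums are likely to cover. Jaber, Kumar and Zuckerman~\cite{JKZ25} found the order of the maximum load, and Bshouty~\cite{Bsh26} found its leading constant. Two-sided bounds over finite fields $\F_q$ are due to Dhar and Dvir~\cite{DhDv22} and Lund~\cite{Lund26}. Over $\F_q$ these results allow arbitrary coefficient vectors, while we allow only coefficients $0$ and $1$. However, their losses grow with $q$, whereas our bounds are uniform in the group and apply, for example, to $\Z/N\Z$. Thresholds related to Corollary~\ref{cor:slices}, for the diameter of random Cayley graphs, appear in~\cite{CMS26,Zhi26}.

Our upper bounds use the potential $\Phi_z(\cF)=\frac1N\sum_xz^{R_\cF(x)}$. We take this potential from~\cite{JKZ25}, and a similar one appears in~\cite{GHSZ02}. In~\cite{JKZ25} it is followed as the kernel of a linear map over $\F_2$ is exposed. We expose the $a_i$ one at a time instead, as Erd\H{o}s and R\'enyi did for the power set and as P\u{a}tra\c{s}cu and Thorup~\cite{PaTh12} did for tabulation hashing. This splits $\cF$ along a binary tree, which may be very deep and unbalanced. The key observation is that $\E\log\Phi_z$ is subadditive along this tree, so nothing is lost however deep it is. To pass from expectations to statements that hold whp, we cut the tree into paths, each of which carries a martingale.

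For the lower bounds we prove a Poisson estimate valid for every family. For the power set, estimates of this kind are due to Erd\H{o}s and Hall~\cite{ErHa78} and to Ma and Tang~\cite{MaTa26}. Their proofs compute factorial moments, and the argument in~\cite{MaTa26} needs $\lambda$ to be below $(\log N)^{1/2}$. We apply inclusion--exclusion only to linearly independent subfamilies and use a cancellation in the style of Whitney~\cite{Wh32}. It then suffices to count minimal linear dependencies in an arbitrary set of $0/1$ vectors. We show that almost all of these have coefficients $\pm1$, and we bound those with an inequality of Kane and Tao~\cite{KaTa17}.

\subsection{Paper organization}
Section~\ref{sec:prelim} fixes notation and proves the auxiliary lemmas. Section~\ref{sec:proof} proves the results stated above, and Section~\ref{sec:concluding} discusses what remains open.

\section{Preliminaries}\label{sec:prelim}

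\subsection{Notation}
Logarithms without a subscript are natural, and $t_+:=\max\{t,0\}$. For $z\ge0$ put
\[
\Phi_z(\cF):=\frac1N\sum_{x\in G}z^{R_\cF(x)},
\]
with $0^0=1$. Thus $\Phi_0(\cF)$ is the proportion of $G$ missed by $\cF$. The \emph{halves} of a family $\cF\subseteq2^{[j]}$, where $j\ge1$, are the following two families of subsets of $[j-1]$:
\[
\cF_0:=\{S\in\cF:\ j\notin S\},\qquad\cF_1:=\{S\setminus\{j\}:\ j\in S\in\cF\}.
\]
Let $\cF^+\subseteq2^{[j+1]}$ be the family whose halves are both equal to $\cF$. Then $|\cF^+|=2|\cF|$ and $\En(\cF^+)=6\En(\cF)$. We abbreviate $(a_1,\dots,a_{j-1})$ to $a_{<j}$.

\subsection{Auxiliary lemmas}
The first two lemmas hold in every finite group.

\begin{lemma}\label{lem:basic}
For $z>0$ and $x\in G$,
\[
\textup{(a)}\ \log\Phi_z(\cF)\ge\lambda\log z,\qquad
\textup{(b)}\ \Phi_z(\cF)\ge1+(z-1)\lambda,
\]
\[
\textup{(c)}\ \log\Phi_z(\cF)\ge R_\cF(x)\log z-\log N.
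\]
\end{lemma}

\begin{proof}
The average of $R_\cF$ over $G$ is $\lambda$. So (a) follows from Jensen's inequality, and (b) follows from $z^r\ge1+(z-1)r$ for integers $r\ge0$. For (c), keep one term of the sum.
\end{proof}

\begin{lemma}\label{lem:split}
For $\cF\subseteq2^{[j]}$ with $j\ge1$, and $z\ge0$,
\[
\E\bigl[\Phi_z(\cF)\mid a_{<j}\bigr]=\Phi_z(\cF_0)\,\Phi_z(\cF_1).
\]
In particular, $\E\,\Phi_z(\cF^+)=\E[\Phi_z(\cF)^2]$ for every family $\cF$.
\end{lemma}

\begin{proof}
We have $R_\cF(x)=R_{\cF_0}(x)+R_{\cF_1}(x-a_j)$, and $R_{\cF_0}$ and $R_{\cF_1}$ are determined by $a_{<j}$. If $x$ is uniform and independent of the $a_i$, then $x$ and $x-a_j$ are independent and uniform.
\end{proof}

\begin{lemma}[Kane--Tao {\cite[Theorem~7]{KaTa17}}]\label{lem:KT}
Every family satisfies $\En(\cF)\le|\cF|^{\log_26}$.
\end{lemma}

For $S\subseteq[k]$ let $v_S:=(\ind_S,1)\in\{0,1\}^{k+1}$. For a prime $p$, a \emph{$p$-circuit} is a family $C$ such that $\{v_S:S\in C\}$ is a minimal linearly dependent set over $\F_p$.

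\begin{lemma}\label{lem:circuits}
Let $p$ be an odd prime and $|\cF|=m$. Every $p$-circuit has at least four members. For $w\ge4$, the number of $p$-circuits of size $w$ contained in $\cF$ is at most
\[
\frac{2^{w-1}m^{w-4}\En(\cF)}{w!}+\frac{4^{w-1}m^{w-2}}{(w-2)!}.
\]
\end{lemma}

\begin{proof}
An affine line in $\F_p^k$ contains at most two points of $\{0,1\}^k$, as one sees from any coordinate that is not constant on it. This gives the first claim. Each $p$-circuit carries a linear relation in which all coefficients are nonzero. We distinguish two cases.

\emph{Case 1: all coefficients agree up to sign.} We count ordered tuples with $\ind_{S_1}\pm\ind_{S_2}\pm\dots\pm\ind_{S_w}\equiv0\pmod p$. Fix the signs and $S_5,\dots,S_w$. By the Cauchy--Schwarz inequality, the number of choices for $(S_1,\dots,S_4)$ is at most the number of solutions of $\ind_{S_1}+\ind_{S_2}\equiv\ind_{S_3}+\ind_{S_4}\pmod p$ in $\cF$. Since $p\ge3$, this number is $\En(\cF)$. Each circuit is counted at least $w!$ times, which gives the first term.

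\emph{Case 2: two vectors $u,v$ of the circuit have coefficients whose ratio is not $\pm1$.} There are at most $m^{w-2}/(w-2)!$ choices for the set of the other vectors. They span a subspace $V$ of dimension $w-2$, and
\[
u\notin V,\qquad v-\alpha u\in V\quad\text{for some }\alpha\in\F_p\setminus\{0,\pm1\}.
\]
It suffices to show that, given $V$, at most $4^{w-1}$ pairs of $0/1$ vectors $(u,v)$ have this property.

Choose a set $I$ of $w-2$ coordinates such that the projection $V\to\F_p^I$ is bijective. Fix the restrictions of $u$ and $v$ to $I$, in one of $4^{w-2}$ ways. Let $y,y'\in V$ agree on $I$ with $u,v$ respectively. The vector $(v-y')-\alpha(u-y)$ lies in $V$ and vanishes on $I$, so
\begin{equation}\label{eq:slope}
v-y'=\alpha(u-y)\ne0.
\end{equation}
Each $\alpha\notin\{0,\pm1\}$ admits at most one solution $(u,v)$. Indeed, two solutions give $v-v^*=\alpha(u-u^*)$, and both differences have entries in $\{0,\pm1\}$, so both vanish. For the same reason, \eqref{eq:slope} has no solution if $y$ and $y'$ are both $0/1$ vectors. Otherwise, pick a coordinate $i$ at which $y_i$ or $y'_i$ lies outside $\{0,1\}$. Both sides of \eqref{eq:slope} are then nonzero at $i$, so $\alpha=(v_i-y_i')/(u_i-y_i)$ takes at most four values. Hence there are at most $4\cdot4^{w-2}$ pairs in all.
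\end{proof}

\section{Proofs of the Main Results}\label{sec:proof}

Section~\ref{sec:compare} compares an arbitrary family with independent points and proves Theorem~\ref{thm:all}. Section~\ref{sec:lower} states the Poisson estimate and derives the lower bounds from it. Section~\ref{sec:sharp} proves the sharp upper bounds. The Poisson estimate itself is proved in Section~\ref{sec:poisson}.

\subsection{Comparison with independent points}\label{sec:compare}

\begin{proposition}\label{prop:compare}
For every finite group, every family $\cF$ and every $z>0$,
\[
\E\log\Phi_z(\cF)\le(z-1)\lambda(\cF).
\]
\end{proposition}

\begin{proof}
We use induction on $j$, where $\cF\subseteq2^{[j]}$. If $j=0$, then $|\cF|\le1$ and $\Phi_z(\cF)=1+(z-1)\lambda(\cF)$, so the claim holds. If $j\ge1$, then Lemma~\ref{lem:split} and Jensen's inequality give
\begin{equation}\label{eq:subadd}
\E\bigl[\log\Phi_z(\cF)\mid a_{<j}\bigr]\le\log\Phi_z(\cF_0)+\log\Phi_z(\cF_1).
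\end{equation}
Take expectations and use $\lambda(\cF_0)+\lambda(\cF_1)=\lambda(\cF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Inequality \eqref{eq:maxload} follows from Lemma~\ref{lem:basic}(c) and Proposition~\ref{prop:compare} with $z=e^s$.

For real $s$ put $\Psi_s:=\log\Phi_{e^s}(\cF)-s\lambda$. By Lemma~\ref{lem:basic} and Proposition~\ref{prop:compare},
\[
\Psi_s\ge0,\qquad\Psi_s\ge s\bigl(R_\cF(x)-\lambda\bigr)-\log N,\qquad\E\Psi_s\le\lambda(e^s-1-s).
\]
Take $s:=2(\log N)/(\eps\lambda)$. We may assume $s\le1$, since otherwise the claimed bound exceeds $1$. If $|R_\cF(x)-\lambda|\ge\eps\lambda$ for some $x$, then $\Psi_s+\Psi_{-s}\ge\log N$. By Markov's inequality, this has probability at most
\[
\frac{\lambda(e^s+e^{-s}-2)}{\log N}\le\frac{1.1\,\lambda s^2}{\log N}\le\frac{5\log N}{\eps^2\lambda}.
\]
The covering statement follows from the case $\eps=1$.
\end{proof}

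\subsection{Lower bounds via a Poisson estimate}\label{sec:lower}

Define
\[
\Delta(\cF):=40(\log N)\Bigl(\frac{e^{3\lambda}\En(\cF)}{N^3}+\frac{\lambda e^{5\lambda}}{N}\Bigr),\qquad\text{where }\lambda=\lambda(\cF).
\]

\begin{proposition}\label{prop:poisson}
Let $G$ be abelian of odd order $N\ge3$. For every family $\cF$ and every $z\in[0,1]$,
\[
\bigl|\E\,\Phi_z(\cF)-q\bigr|\le\Delta(\cF),\qquad\text{where }q:=\Bigl(1-\frac{1-z}N\Bigr)^{|\cF|}.
\]
\end{proposition}

We assume this until Section~\ref{sec:poisson}. Applying it to $\cF$ and $\cF^+$, and using Lemma~\ref{lem:split}, we get
\begin{equation}\label{eq:var}
\E\bigl[(\Phi_z(\cF)-q)^2\bigr]=\bigl(\E\,\Phi_z(\cF^+)-q^2\bigr)-2q\bigl(\E\,\Phi_z(\cF)-q\bigr)\le3\Delta(\cF^+).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:odd}\textup{(ii)}]
Take $z=0$, so that $q=(1+o(1))e^{-\lambda}$. By Lemma~\ref{lem:KT},
\[
\frac{\Delta(\cF^+)}{q^2}\le(\log N)^{O(1)}\bigl(e^{8\lambda}N^{\log_26-3}+e^{12\lambda}N^{-1}\bigr).
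\]
This tends to $0$, because $e^{\lambda}\le N^{1/20}$ and $3-\log_26>0.41$. By \eqref{eq:var} and Chebyshev's inequality, whp $\Phi_0(\cF)=(1+o(1))e^{-\lambda}$.
\end{proof}

For part (iii), the error $\Delta(\cF^+)$ is too large to be used directly. We apply the estimate only to the small part of $\cF$ that is added with each new element $a_j$.

\begin{proof}[Proof of Theorem~\ref{thm:odd}\textup{(iii)}]
Let $\cP_j:=\cF\cap2^{[j]}$. For $j\ge1$, the halves of $\cP_j$ are $\cP_{j-1}$ and $\cL_j:=(\cP_j)_1$. Let $U_j$ and $V_j$ be the subsets of $G$ missed by $\cP_j$ and $\cL_j$, and let $u_j$ and $v_j$ be their densities. Then
\[
U_j=U_{j-1}\cap(V_j+a_j).
\]
By hypothesis, uniformly in $j$, we have $\lambda(\cL_j)=o(\log N)$ and $\En(\cL_j)\le\En(\cF)\le N^{2+o(1)}$. Hence $q_j:=(1-1/N)^{|\cL_j|}=N^{-o(1)}$, and both $\Delta(\cL_j^+)$ and $\Delta(\cL_j^{++})$ are at most $N^{-1+o(1)}$.

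For $V\subseteq G$ and $t\in G$ let $r_V(t):=|V\cap(V+t)|/N$, and put
\[
Q_j:=\frac1N\sum_{t\in G}\bigl(r_{V_j}(t)-q_j^2\bigr)^2 .
\]
Note that $\Phi_0(\cL_j^+)=r_{V_j}(a_j)$. Applying \eqref{eq:var} to $\cL_j$ and to $\cL_j^+$ gives
\begin{equation}\label{eq:pieces}
\E\bigl[(v_j-q_j)^2\bigr]\le N^{-1+o(1)},\qquad\E Q_j\le N^{-1+o(1)}.
\end{equation}

Now condition on $a_{<j}$, and write $U:=U_{j-1}$ and $u:=u_{j-1}$. The conditional first and second moments of $u_j$ are $uv_j$ and $\frac1N\sum_tr_U(t)r_{V_j}(t)$. Also $\frac1N\sum_tr_U(t)=u^2$ and $r_U\le u$, so that $\frac1N\sum_tr_U(t)^2\le u^3$. By the Cauchy--Schwarz inequality,
\begin{align*}
\E\bigl[(u_j-uq_j)^2\mid a_{<j}\bigr]
&=\frac1N\sum_tr_U(t)\bigl(r_{V_j}(t)-q_j^2\bigr)+2u^2q_j(q_j-v_j)\\
&\le u^{3/2}Q_j^{1/2}+2u^2|v_j-q_j|.
\end{align*}
Let $A_j$ be the event $u_{j-1}\ge N^{-1+\delta/2}$. Dividing by $u^2q_j^2$ and using \eqref{eq:pieces}, we obtain
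\[
\E\Bigl[\ind_{A_j}\Bigl(\frac{u_j}{u_{j-1}q_j}-1\Bigr)^2\Bigr]\le N^{-\delta/4+o(1)}.
\]
Apply Markov's inequality and a union bound over the $k\le N^{o(1)}$ values of $j$. Whp, for every $j$ such that $A_j$ holds, $u_j$ lies between $(1\pm N^{-\delta/10})u_{j-1}q_j$.

Finally, $u_0=(1-1/N)^{|\cP_0|}$, and $(1-1/N)^{|\cP_j|}\ge(1-o(1))N^{-1+\delta}$ for all $j$. On the above event, induction on $j$ therefore shows that every $A_j$ holds and that $u_j=(1+o(1))(1-1/N)^{|\cP_j|}$. Take $j=k$.
\end{proof}

\subsection{Sharp upper bounds}\label{sec:sharp}

We first reduce Theorem~\ref{thm:odd}(i) to a version of Proposition~\ref{prop:compare} that holds whp.

\begin{lemma}\label{lem:reduce}
Consider a sequence of groups and families such that, for every fixed $z>0$,
\begin{equation}\label{eq:whp}
\log\Phi_z(\cF)\le(z-1+o(1))\lambda\quad\text{whp}.
\end{equation}
Then both assertions of Theorem~\textup{\ref{thm:odd}(i)} hold for this sequence.
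\end{lemma}

\begin{proof}
We use Lemma~\ref{lem:basic}(c). Suppose that $\lambda\ge(1+\delta)\log N$ and that some element is missed. Then $\log\Phi_z(\cF)\ge-\lambda/(1+\delta)$, which violates the inequality in \eqref{eq:whp} for $z=\delta/(2+2\delta)$.

Next suppose that $\lambda\varphi(\eps)\ge(1+\delta)\log N$. If $R_\cF(x)\ge(1+\eps)\lambda$, take $z=1+\eps$; if $R_\cF(x)\le(1-\eps)\lambda$, take $z=1-\eps$. Since $\varphi(-\eps)\ge\varphi(\eps)$, in both cases
\[
\log\Phi_z(\cF)\ge(z-1)\lambda+\varphi(z-1)\lambda-\log N\ge\Bigl(z-1+\frac{\delta\varphi(\eps)}{1+\delta}\Bigr)\lambda .
\]
This again violates the inequality in \eqref{eq:whp}.
\end{proof}

For the rest of this subsection, fix $z>0$, write $\Phi:=\Phi_z$, and put
\[
D(\cF):=\E\bigl(\log\Phi(\cF)-(z-1)\lambda(\cF)\bigr)_+ .
\]
The variable in parentheses has mean at most $0$, by Proposition~\ref{prop:compare}. Therefore
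\begin{equation}\label{eq:flip}
D(\cF)\le\E\bigl((z-1)\lambda-\log\Phi(\cF)\bigr)_+ .
\end{equation}
Combine this with Lemma~\ref{lem:basic}(b) and the inequality $\log(1+t)\ge t-t^2$ for $|t|\le\frac12$. In every finite group, we get
\begin{equation}\label{eq:tiny}
D(\cF)\le(z-1)^2\lambda^2\qquad\text{whenever }|z-1|\lambda\le\tfrac12 .
\end{equation}

\begin{proposition}\label{prop:D}
For every $\eta>0$ and all sufficiently large odd $N$, every abelian group of order $N$ and every family $\cF$ satisfy $D(\cF)\le2\eta\lambda(\cF)$.
\end{proposition}

\begin{proof}
Let $K:=1/\eta$; we may assume $K\ge1$. We first show that for large $N$,
\begin{equation}\label{eq:small}
D(\cF)\le\eta\lambda(\cF)\qquad\text{whenever }\lambda(\cF)\le K.
\end{equation}
By \eqref{eq:tiny}, this holds when $\lambda$ is below a positive constant depending on $z$ and $\eta$. So it is enough to prove that $D(\cF)\to0$ along any sequence with $N\to\infty$ and $\lambda\to\lambda_*\le K$.

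By \eqref{eq:var} and Lemma~\ref{lem:KT}, $\Phi_y(\cF)\to e^{(y-1)\lambda_*}$ in probability for each $y\in[0,1]$. Realize the sequence on one probability space. Every subsequence has a further subsequence along which this convergence holds almost surely for all rational $y\in[0,1]$. Along it, the continuity theorem for generating functions shows that the proportion of $x\in G$ with $R_\cF(x)=r$ tends to $e^{-\lambda_*}\lambda_*^r/r!$ for each $r$. Fatou's lemma then gives $\liminf\Phi(\cF)\ge e^{(z-1)\lambda_*}$ almost surely. The integrand in \eqref{eq:flip} is bounded, by Lemma~\ref{lem:basic}(a), so $D(\cF)\to0$. This proves \eqref{eq:small}.

We now prove the proposition by induction on $|\cF|$, and may assume $\lambda(\cF)>K$. Set $\cP_k:=\cF$. Given $\cP_j\subseteq2^{[j]}$, let $\cP_{j-1}$ be the larger of its two halves, breaking ties arbitrarily, and let $\cL_j$ be the other half. Let $\ell$ be the least index with $\lambda(\cP_\ell)>K$. Then $\ell\ge1$, because $|\cP_0|\le1$. Consider
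\[
Y:=\prod_{j=\ell}^k\frac{\Phi(\cP_j)}{\Phi(\cP_{j-1})\Phi(\cL_j)}=\frac{\Phi(\cF)}{\Phi(\cP_{\ell-1})\prod_{j=\ell}^k\Phi(\cL_j)}.
\]
The $j$th factor is determined by $a_1,\dots,a_j$, and by Lemma~\ref{lem:split} it has conditional mean $1$ given $a_{<j}$. Thus $\E Y=1$, and so $\E(\log Y)_+\le1$, whatever the number of factors. The sizes of $\cP_{\ell-1},\cL_\ell,\dots,\cL_k$ add up to $|\cF|$, so
\[
D(\cF)\le1+D(\cP_{\ell-1})+D(\cL_\ell)+\sum_{j>\ell}D(\cL_j).
\]
Both halves of $\cP_\ell$ satisfy the hypothesis of \eqref{eq:small}, and $1\le\eta\lambda(\cP_\ell)$. Hence the first three terms add up to at most $2\eta\lambda(\cP_\ell)$. Each remaining term is at most $2\eta\lambda(\cL_j)$, by induction. The total is at most $2\eta\lambda(\cF)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}\textup{(i)}]
Proposition~\ref{prop:D} and Markov's inequality give \eqref{eq:whp}. Now apply Lemma~\ref{lem:reduce}.
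\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:slices}]
The first claim follows from Theorem~\ref{thm:odd}(i). For the second, let $\cF$ be the family of $h$-element subsets, with $m:=\binom kh\le(1-\delta)N\log N$. From $(k/h)^h\le m\le N^2$ we get $h=o(\log N)$ and $k\le hN^{2/h}=N^{o(1)}$. In a quadruple counted by $\En(\cF)$, the set $S_3$ lies between $S_1\cap S_2$ and $S_1\cup S_2$. Thus $\En(\cF)\le4^hm^2\le N^{2+o(1)}$. Each $i\in[k]$ lies in $mh/k=o(N\log N)$ members. So Theorem~\ref{thm:odd}(iii) applies.
\end{proof}

In groups of even order the Poisson estimate can fail. For the power set we avoid it by trying several orders of exposure.

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Let $G$ be abelian and $2^k/N\to\infty$. We verify \eqref{eq:whp}. For $I\subseteq[k]$ put $\lambda_I:=2^{|I|}/N$ and $\psi(I):=\lambda_I^{-1}\log\Phi(2^I)$. Then $\psi(I)\ge\log z$, by Lemma~\ref{lem:basic}(a).

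As $G$ is abelian, Lemma~\ref{lem:split} applies with the indices in any order. So for $j\notin I$, the ratio $\Phi(2^{I\cup\{j\}})/\Phi(2^I)^2$ has conditional mean $1$ given $(a_i)_{i\in I}$. Its logarithm therefore has conditional mean at most $0$, and the positive part of its logarithm has mean at most $1$. Adding one index at a time, we obtain for $I\subseteq J$
\begin{equation}\label{eq:psi}
\E\bigl[\psi(J)\mid(a_i)_{i\in I}\bigr]\le\psi(I),\qquad
\E\bigl(\psi(J)-\psi(I)\bigr)_+\le\sum_{r\ge1}\frac1{2^r\lambda_I}=\frac1{\lambda_I}.
\end{equation}

Fix $\eta>0$. Choose a constant $\lambda_0>0$ with $|z-1|\lambda_0\le\frac12$ and $(z-1)^2\lambda_0\le\eta^2$. For large $N$, choose $I\subseteq[k]$ with $\lambda_0/2<\lambda_I\le\lambda_0$. By \eqref{eq:tiny}, we have $\psi(I)\le z-1+\eta$ with probability at least $1-\eta$. Given such values of $(a_i)_{i\in I}$, apply Markov's inequality to $\psi(J)-\log z$, using \eqref{eq:psi}. For every $J\supseteq I$, the conditional probability that $\psi(J)>z-1+2\eta$ is at most
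\[
\theta:=\frac{z-1-\log z+\eta}{z-1-\log z+2\eta}<1.
\]

Choose a constant $T$ with $\theta^T\le\eta$. Since $k-|I|\to\infty$, we can choose disjoint sets $B_1,\dots,B_T\subseteq[k]\setminus I$ with $\lambda_{I\cup B_t}\ge T/\eta^2$ for each $t$. The variables $\psi(I\cup B_t)$ are conditionally independent given $(a_i)_{i\in I}$. So with probability at least $1-2\eta$, one of them is at most $z-1+2\eta$. By the second bound in \eqref{eq:psi}, with probability at least $1-\eta$ we have $\psi([k])\le\psi(I\cup B_t)+\eta$ for all $t$. Hence
\[
\PP\bigl(\psi([k])>z-1+3\eta\bigr)\le3\eta .
\]
This proves \eqref{eq:whp}, and Lemma~\ref{lem:reduce} gives the first assertion.

When $k=O(\log N)$, the elements $a_1,\dots,a_k$ are distinct whp, and conditioned on this they form a uniformly random $k$-element subset. The upper bounds on $f(N)$ and $g_\eps(N)$ follow. The lower bound follows in the same way from Theorem~\ref{thm:odd}(ii).
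\end{proof}

\subsection{Proof of Proposition~\ref{prop:poisson}}\label{sec:poisson}

We first treat $z=0$. Put $m:=|\cF|$. Let $x\in G$ be uniform and independent of the $a_i$, and let $Z:=\{S\in\cF:\sigma(S)=x\}$. Then $\E\,\Phi_0(\cF)=\PP(Z=\varnothing)$.

Call $T\subseteq\cF$ \emph{free} if the vectors $v_S$, $S\in T$, are linearly independent modulo every prime dividing $N$. In that case the matrix with these rows has a right inverse over $\Z/N\Z$. So the homomorphism $(a_1,\dots,a_k,-x)\mapsto(\sigma(S)-x)_{S\in T}$ from $G^{k+1}$ to $G^T$ is surjective, and
\begin{equation}\label{eq:free}
\PP(T\subseteq Z)=N^{-|T|}\qquad\text{for free }T.
\end{equation}
Subfamilies of free families are free. Let $\mathcal C$ be the set of minimal non-free subfamilies of $\cF$. Each of these is a $p$-circuit for some prime $p\mid N$.

Consider the restricted inclusion--exclusion sum
\[
W:=\sum_{T\subseteq Z,\ T\text{ free}}(-1)^{|T|}.
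\]
By \eqref{eq:free}, $\E W$ is the sum of $(-1/N)^{|T|}$ over all free $T\subseteq\cF$. The same sum over all $T\subseteq\cF$ equals $(1-1/N)^m$. Every non-free $T$ contains a member of $\mathcal C$, and $(1+1/N)^m\le e^\lambda$. Therefore
\begin{equation}\label{eq:W1}
\bigl|\E W-(1-1/N)^m\bigr|\le e^\lambda\sum_{C\in\mathcal C}N^{-|C|}.
\end{equation}

If $Z=\varnothing$, then $W=1$. Otherwise fix $S_0\in Z$. Each free $T\subseteq Z$ containing $S_0$ cancels against $T\setminus\{S_0\}$. The terms that remain are the free $T\subseteq Z$ for which $T\cup\{S_0\}$ is not free. Each such $T$ contains $C\setminus\{S_0\}$ for some $C\in\mathcal C$ with $S_0\in C$. In all cases, then,
\[
\bigl|W-\ind_{\{Z=\varnothing\}}\bigr|\le\sum_{C\in\mathcal C}\sum_{S\in C}\#\bigl\{T\text{ free}:\ C\setminus\{S\}\subseteq T\subseteq Z\bigr\}.
\]
By \eqref{eq:free}, the right side has expectation at most $e^\lambda\sum_{C\in\mathcal C}|C|N^{1-|C|}$. Together with \eqref{eq:W1}, this gives
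\begin{equation}\label{eq:W2}
\bigl|\PP(Z=\varnothing)-(1-1/N)^m\bigr|\le e^\lambda\sum_{C\in\mathcal C}(|C|+1)N^{1-|C|}.
\end{equation}

By Lemma~\ref{lem:circuits}, the $p$-circuits for a single prime $p\mid N$ contribute at most
\[
\frac{\En(\cF)}{N^3}\sum_{w\ge4}\frac{(w+1)2^{w-1}\lambda^{w-4}}{w!}+\frac1N\sum_{w\ge4}\frac{(w+1)4^{w-1}\lambda^{w-2}}{(w-2)!}
\le\frac{2e^{2\lambda}\En(\cF)}{N^3}+\frac{40\lambda e^{4\lambda}}N
\]
to the sum in \eqref{eq:W2}. Here we used $\frac{w+1}{w!}\le\frac5{24(w-4)!}$ and $\frac{w+1}{(w-2)!}\le\frac5{2(w-3)!}$ for $w\ge4$. An odd $N$ has at most $\log N$ prime divisors, so the case $z=0$ follows.

For general $z\in[0,1]$, form $\cF'\subseteq\cF$ by keeping each member independently with probability $1-z$. Averaged over $\cF'$, the quantity $\Phi_0(\cF')$ becomes $\Phi_z(\cF)$, and $(1-1/N)^{|\cF'|}$ becomes $q$. Since $\Delta(\cF')\le\Delta(\cF)$, the result follows from the case $z=0$.\qed

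\section{Concluding Remarks}\label{sec:concluding}

Because Theorem~\ref{thm:odd}(ii) holds for all families, it passes to many other groups. Let $G=A\times B$, where $A$ is abelian of odd order, $|A|\to\infty$, and $B$ is any finite group. Condition on the $B$-coordinates of the $a_i$. Some element of $B$ is the $B$-coordinate of at most $\lambda|A|$ of the sums, and we may apply Theorem~\ref{thm:odd}(ii) in $A$ to the corresponding subfamily. Thus whp $\cF$ fails to cover $G$ if $\lambda\le\frac1{20}\log|A|$. With Theorem~\ref{thm:all}, this shows that every family has a covering threshold of order $N\log N$ whenever $|A|\ge N^c$ for a fixed $c>0$.

The main question left open is whether the constant $\frac1{20}$ can be replaced by $1-o(1)$.

\begin{problem}
Let $G$ be abelian of odd order $N$, and fix $\delta>0$. Does every family with at most $(1-\delta)N\log N$ members whp fail to cover $G$?
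\end{problem}

A positive answer for the power set would give $f(N)=\lceil\log_2(N\log N)+o(1)\rceil$ for odd $N$. Neither of our lower-bound arguments reaches this case. Each index lies in half of the sets, so the proof of Theorem~\ref{thm:odd}(iii) does not apply. A direct second-moment calculation at the conjectured threshold involves about $2\log N\approx1.39k$ representations at once, and so many vectors cannot be linearly independent. It would also be interesting to prove the lower bound in Problem~\ref{prob:main} for all non-abelian groups of odd order.

\end{document}
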